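# Survival exponent of vicious Lévy flights to three loops: a convergent expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study groups of Lévy flights on a line, stopped when two members of different groups first meet. For Lévy exponent $\sigma=1+\varepsilon$ with small $\varepsilon>0$, we prove that the survival probability lies between two constant multiples of $t^{-\alpha}$ and that the $\varepsilon$-expansion of $\alpha$ converges. We compute $\alpha$ in closed form through third order for any number of groups of any sizes. The result also corrects the published second-order term, whose coefficient $\ln(3/4)$ must be replaced by $-1/2$. For unequal diffusion constants we give the second-order term explicitly.

---

Encounters between particles that make long jumps control the outcome of many search and reaction processes, and a basic quantity is the probability $S(t)$ that no encounter has occurred by time $t$. For Gaussian walkers this is Fisher's vicious walk problem [1]. Its decay exponent was expanded to two loops by Mukherji and Bhattacharjee [2] and, for families of walkers, by Cardy and Katori [3]. Goncharenko and Gopinathan [4] introduced vicious Lévy flights (VLF), which may jump over each other but may not meet. (Forbidding the jumps as well gives a different problem [5].) For groups of sizes $n_1,\dots,n_p$ in dimension $d<\sigma$, their renormalization group calculation gave $S(t)\sim t^{-\alpha}$ with

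$$
\alpha=m\theta+\ln(3/4)\,Q\,\theta^2+\dots,\qquad \theta=\varepsilon/\sigma,\quad \varepsilon=\sigma-d. \tag{1}
$$

Here $m=\sum_{\mu<\nu}n_\mu n_\nu$ and $Q=6\sum_{\mu<\nu<\lambda}n_\mu n_\nu n_\lambda+\sum_{\mu<\nu}n_\mu n_\nu(n_\mu+n_\nu-2)$. To our knowledge this remains the highest order available for VLF (see the review [6]), and it has not been proved.

In this Letter we treat $d=1$, the only integer dimension with $d<\sigma\le2$. We derive an exact equation for $\alpha$, show that its solution is analytic at $\varepsilon=0$, and solve it through third order. The method combines two ideas from few-body quantum mechanics. One is the multiple-scattering series [7], which for contact interactions has been used rigorously in [8]. The other is the search for homogeneous solutions of the Skorniakov–Ter-Martirosian equation [9]. Here the series becomes an inclusion–exclusion identity for individual trajectories. It has a single ultraviolet pole, which can be summed exactly.

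We start by defining the model in the continuum. Let $X_1,\dots,X_N$ be independent symmetric stable processes with

$$
\langle e^{ik(X_i(t)-x_i)}\rangle=e^{-D_it|k|^\sigma},\qquad D_i>0,\quad 1<\sigma<2 .
$$

The forbidden encounters are the $m\ge1$ edges of a graph $G$ on the particles. For VLF, $G$ joins every two particles in different groups, but any graph is allowed. We assume $x_i\ne x_j$ on every edge. For $e=\{i,j\}$ let $\tau_e$ be the first time that $X_i=X_j$, which is finite because $\sigma>1$. Then $\tau=\min_e\tau_e$ and $S(t)=\mathrm{Prob}(\tau>t)$. We will find $\alpha$ from the first pole of $\langle\tau^{\beta/\sigma}\rangle$ as a function of $\beta$.

A *word* $w=e_1\dots e_n$ is a sequence of $n=|w|\ge1$ edges in which consecutive edges differ. Let the particles move freely. Wait until the pair $e_1$ meets, from then on wait until $e_2$ meets, and so on, and call the final time $T_w$. Whenever the sum converges absolutely,

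$$
\tau^{\beta/\sigma}=\sum_w(-1)^{|w|-1}\,T_w^{\beta/\sigma}. \tag{2}
$$

To see this, choose $f$ with $\tau_f=\tau$. Every word $w$ that does not begin with $f$ has $T_{fw}=T_w$, so these two terms cancel. Only the one-letter word $f$ remains.

Each term of (2) has a simple average in momentum space. We write the Laplace variable as $|k_0|^\sigma$ and set

$$
z=(k_0,k)\in\mathbb R^{N+1},\qquad E(z)=|k_0|^\sigma+\sum_{i=1}^N D_i|k_i|^\sigma .
$$

For $e=\{i,j\}$, let $v_e$ have entries $k_i=1$, $k_j=-1$ and zeros elsewhere, and let $D_e=(D_i+D_j)/2$. Define

$$
(K_eF)(z)=\frac1{\Pi_e(z)}\int\frac{D_e\,F(z+qv_e)}{E(z+qv_e)}\,dq,\qquad 
\Pi_e(z)=\int\frac{D_e\,dq}{E(z+qv_e)} . \tag{3}
$$

Let $K_w=K_{e_n}\cdots K_{e_1}$, $z_0=(1,0,\dots,0)$ and $h(z)=|k\cdot x|^\beta$. For $-1<\beta<0$ one has (see Appendix A)

$$
c(\beta)\,\langle T_w^{\beta/\sigma}\rangle=(K_wh)(z_0),\qquad c(\beta)=\frac{\Gamma(1-\beta/\sigma)}{\Gamma(1-\beta)\cos(\pi\beta/2)} . \tag{4}
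$$

We now isolate the pole. Define $\rho_e$ and $\ell_e$ by

$$
\varepsilon\,\Pi_e=\rho_e^{-\varepsilon},\qquad \ell_e=\ln\rho_e .
$$

The function $\rho_e$ is homogeneous of degree one and depends only on $P_ez$, the orthogonal projection of $z$ onto $v_e^\perp$. Let $F$ be even and homogeneous of degree $\beta$, and put $\gamma=\beta-\varepsilon$. At large $|q|$ the first integrand in (3) behaves as $\frac12F(v_e)|q|^{\gamma-1}$. For $\gamma<0$ we may therefore write

$$
K_eF=\rho_e^\beta\Big[-\frac\varepsilon\gamma F(v_e)+\varepsilon R_eF\Big], \tag{5}
$$

where

$$
(R_eF)(z)=\rho_e(z)^{-\gamma}\lim_{L\to\infty}\Big[\int_{-L}^L\frac{D_eF(z+qv_e)}{E(z+qv_e)}\,dq-F(v_e)\,\frac{L^\gamma-\rho_e(z)^\gamma}{\gamma}\Big]. \tag{6}
$$

The remainder $R_e$ has no further singularity. To state this precisely, let $\mathcal B_e$ be the Banach algebra of even functions on the unit sphere of $v_e^\perp$ that are Hölder continuous with exponent $1/2$. We regard them as functions of $P_ez$ that are homogeneous of degree zero. Appendix B shows that the following objects are holomorphic and bounded on a complex domain $|\varepsilon|<\varepsilon_1$, $|\beta|<1/8$:

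- the function $\ell_e-\ln|P_ez|\in\mathcal B_e$;
- the operator $u\mapsto R_e(\rho_f^\beta u)$ from $\mathcal B_f$ to $\mathcal B_e$, for $f\ne e$;
- the function $R_eh\in\mathcal B_e$.

Only the last bound depends on $x$, and it is locally uniform in $x$. Since $K_e1=1$, Eq. (5) also gives $R_e1=0$ at $\beta=0$.

Take first $-1/8<\beta<-1/16$ and $\varepsilon>0$. By (5), each factor of $K_w$ after the first multiplies the norm of the coefficient of $\rho^\beta$ by at most $C\varepsilon$. There are $m(m-1)^{n-1}$ words of length $n$. Hence, for $\varepsilon$ below a threshold independent of $x$, the sum $\sum_w\langle T_w^{\beta/\sigma}\rangle$ is finite, and (2) may be averaged term by term. Write the sum of $(-1)^{|w|-1}K_wh$ over words ending in $e$ as $\rho_e^\beta u_e$, with $u_e\in\mathcal B_e$. Then

$$
\rho_e^\beta u_e=K_eh-\sum_{f\ne e}K_e(\rho_f^\beta u_f),\qquad 
c(\beta)\langle\tau^{\beta/\sigma}\rangle=\sum_e\rho_e(z_0)^\beta u_e(z_0). \tag{7}
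$$

To continue (7) to positive $\beta$, introduce

$$
(\mathcal Ru)_e=\sum_{f\ne e}R_e(\rho_f^\beta u_f),\qquad 
(\Lambda u)_e=\sum_{f\ne e}\rho_f(v_e)^\beta u_f(v_e),\qquad r_e=R_eh .
$$

We identify $\mathbb C^m$ with $m$-tuples of constant functions. By (5), the first equation in (7) reads

$$
(1+\varepsilon\mathcal R)u=a+\varepsilon r,\qquad a_e=\frac\varepsilon\gamma\big[(\Lambda u)_e-h(v_e)\big]. \tag{8}
$$

For small $\varepsilon$, the operator $1+\varepsilon\mathcal R$ is inverted by a geometric series throughout $|\beta|<1/8$. Eliminating $u$ leaves an $m\times m$ system,

$$
(\beta-\varepsilon M)a=-\varepsilon y,\qquad 
M=1+\Lambda(1+\varepsilon\mathcal R)^{-1}\big|_{\mathbb C^m},\qquad 
y_e=h(v_e)-\varepsilon\big[\Lambda(1+\varepsilon\mathcal R)^{-1}r\big]_e . \tag{9}
$$

At $\beta=0$ the operator $\mathcal R$ annihilates constants, so $M=\mathbf 1\mathbf 1^T$ there, where $\mathbf 1=(1,\dots,1)^T$. Thus $M=\mathbf 1\mathbf 1^T+\beta H$, where $H(\varepsilon,\beta)$ is holomorphic and, by the Schwarz lemma, bounded. With $B=(1-\varepsilon H)^{-1}$, the solution of (9) is

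$$
a=-\frac\varepsilon\beta\Big[By+\frac{\varepsilon\,(\mathbf 1^TBy)\,B\mathbf 1}{\beta-\varepsilon\,\mathbf 1^TB\mathbf 1}\Big]. \tag{10}
$$

Equations (7)–(10) continue $\langle\tau^{\beta/\sigma}\rangle$ meromorphically to $|\beta|<1/8$. Apart from $\beta=0$, a pole can occur only where

$$
\beta=\varepsilon\,\mathbf 1^T\big[1-\varepsilon H(\varepsilon,\beta)\big]^{-1}\mathbf 1 . \tag{11}
$$

By Rouché's theorem, for small $|\varepsilon|$ this equation has exactly one root $\beta_*=m\varepsilon+O(\varepsilon^2)$ in the disc. The root is simple, holomorphic in $\varepsilon$, real for real $\varepsilon$, and independent of $x$. Appendix C shows that it is a true pole and that it fixes the tail of $\tau$. This proves our first result.

*For every graph $G$ and all $D_i>0$ there is $\varepsilon_0>0$ with the following property. For $0<\varepsilon<\varepsilon_0$ and every allowed initial configuration there are $C_1,C_2>0$ such that*

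$$
C_1t^{-\alpha}\le S(t)\le C_2t^{-\alpha}\quad(t\ge1),\qquad \alpha=\beta_*/\sigma ,
$$

*and the Taylor series of $\alpha$ in $\varepsilon$ converges to $\alpha$ for $0<\varepsilon<\varepsilon_0$.*

We next evaluate the series, using $\theta=\varepsilon/\sigma=1-1/\sigma$. Equation (11) generates it to any order, and the calculation is given in Appendix D. Call a pair of edges $\{i,l\},\{l,j\}$ with a common vertex $l$ a wedge. For arbitrary diffusion constants,

$$
\alpha=m\theta-\theta^2\sum_{\text{wedges}}D_l\Big[\frac{1}{D_j-D_l}\ln\frac{D_i+D_j}{D_i+D_l}+\frac1{D_i-D_l}\ln\frac{D_i+D_j}{D_j+D_l}\Big]+O(\theta^3), \tag{12}
$$

where ratios of the form $0/0$ are read as limits. For equal diffusion constants we obtain the three-loop result

$$
\boxed{\ \alpha=m\theta-W\theta^2+\Big[\frac34(W-Y)+\frac{9+\pi^2}{12}(U+6\Delta)\Big]\theta^3+O(\theta^4).\ } \tag{13}
$$

Here $W$, $Y$, $U$ and $\Delta$ count the wedges, three-edge stars, three-edge paths on four vertices, and triangles that occur as subgraphs of $G$, not necessarily induced. For groups of sizes $n_\mu$ with $N=\sum_\mu n_\mu$,

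$$
W=\sum_\mu n_\mu\binom{N-n_\mu}2=\frac Q2,\qquad Y=\sum_\mu n_\mu\binom{N-n_\mu}3,\qquad \Delta=\sum_{\mu<\nu<\lambda}n_\mu n_\nu n_\lambda,
$$

$$
U=\sum_{\mu<\nu}n_\mu n_\nu(N-n_\mu-1)(N-n_\nu-1)-3\Delta .
$$

The second-order term of (13) is $-\frac12Q\theta^2$. Formula (1) is therefore incorrect in one dimension whenever $Q\ne0$. The discrepancy can be understood by formally replacing $\int dq$ with $(2/S_d)\int d^dq$, where $S_d$ is the area of the unit sphere. The coefficient of $Q\theta^2$ then becomes

$$
-\sigma\lim_{L\to\infty}\Big[\frac2{S_d}\int_{|q|<L}\frac{d^dq}{1+|q|^\sigma+|q-\hat n|^\sigma}-\ln L\Big]_{d=\sigma},\qquad|\hat n|=1 .
$$

This equals $\ln(3/4)$ at $\sigma=2$, in agreement with [2,3], and $-1/2$ at $\sigma=1$. The Gaussian constant does not carry over to Lévy flights.

We now specialize (13), beginning with one particle in each group:

$$
\alpha=\binom N2\theta-3\binom N3\theta^2+\Big[\frac{27+2\pi^2}4\binom N3+(6+\pi^2)\binom N4\Big]\theta^3+O(\theta^4).
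$$

The third order is the first at which four particles contribute together. For $N=2$ we have $H=0$, and (11) returns the known exact value $\alpha=1-1/\sigma$.

For one prey and $n$ predators, the Lévy version of the lamb–lion problem [10], we find

$$
\alpha=n\theta-\binom n2\theta^2+\frac34\Big[\binom n2-\binom n3\Big]\theta^3+O(\theta^4).
$$

The two predator–prey systems simulated in [4] have

$$
\alpha_{4,1}=4\theta-6\theta^2+\tfrac32\theta^3+O(\theta^4),\qquad 
\alpha_{3,2}=6\theta-9\theta^2+\big(\tfrac{57}4+\pi^2\big)\theta^3+O(\theta^4).
$$

By (12), the diffusion constants first affect $\alpha$ at second order. That correction vanishes as the prey becomes immobile, as it must, since the predators then hunt independently.

Several questions remain. Our proof gives no numerical value for $\varepsilon_0$, and we make no claim that the truncated series is accurate near $\sigma=2$. We have treated the continuum process, so applying the result to lattice flights relies on the usual assumption of universality. It would also be interesting to know whether $t^\alpha S(t)$ converges, and whether $\alpha$ is analytic on the whole interval $1<\sigma<2$. If it is, Eq. (11) determines it there by continuation.

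## Appendix A

Here we derive (4). Let $s=|k_0|^\sigma>0$ and $\chi_x(z)=e^{ik\cdot x}$. We first show that for every starting point $x$,

$$
\big\langle e^{-s\tau_e+ik\cdot X(\tau_e)}\big\rangle_x=(K_e\chi_x)(z). \tag{A1}
$$

Let $\delta_\eta$ be the centered Gaussian density of variance $\eta$. Fourier inversion gives

$$
2\pi\Big\langle\int_0^\infty e^{-st+ik\cdot X(t)}\delta_\eta\big(X_i(t)-X_j(t)\big)\,dt\Big\rangle_x=\int e^{-\eta q^2/2}\,\frac{\chi_x(z+qv_e)}{E(z+qv_e)}\,dq .
$$

As $\eta\to0$, the right side converges uniformly in $x$ to $\psi(x)=D_e^{-1}\Pi_e(z)(K_e\chi_x)(z)$.

The difference $X_i-X_j$ is symmetric stable with $\sigma>1$, so its resolvent density $g_s$ is bounded, continuous and even. When this process starts at $b_0$ and is killed at zero, its resolvent density at $b$ is $g_s(b-b_0)-g_s(b_0)g_s(b)/g_s(0)$ [11]. This vanishes at $b=0$. The times $t<\tau_e$ therefore contribute nothing in the limit, and the strong Markov property gives $\psi(x)=\langle e^{-s\tau_e}\psi(X(\tau_e))\rangle_x$. On the hyperplane $x_i=x_j$ we have $\psi(x)=D_e^{-1}\Pi_e(z)e^{ik\cdot x}$, which proves (A1).

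Since $K_e$ does not change $k_0$, repeated use of (A1) and the strong Markov property gives

$$
\langle e^{-sT_w+ik\cdot X(T_w)}\rangle_x=(K_w\chi_x)(z).
$$

Each $K_e$ is a probability kernel that commutes with dilations. Taking $z=\lambda z_0$ for real $\lambda\neq0$, we obtain

$$
\langle e^{-|\lambda|^\sigma T_w}\rangle=\int K_w(z_0,dz)\,e^{i\lambda k\cdot x}.
$$

Under $K_w(z_0,\cdot)$, the variable $k\cdot x$ thus has the law of $T_w^{1/\sigma}Z$, where $Z$ is independent of $T_w$ and has characteristic function $e^{-|\lambda|^\sigma}$. Taking absolute moments gives (4), since $\langle|Z|^\beta\rangle=c(\beta)$. The function $c$ is holomorphic and nonzero for $|\beta|<1$.

## Appendix B

Here we prove the bounds on $\ell_e$ and $R_e$. On the unit sphere, $E$ converges uniformly to a positive function as the complex parameter $\varepsilon$ tends to zero. Choose $\varepsilon_1\le1/8$ so that $|E|$ is bounded below there for $|\varepsilon|<\varepsilon_1$. By homogeneity, $1/E$ is then bounded and $1/2$-Hölder on every annulus, uniformly in $\varepsilon$.

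Let $P$ be a linear map with $Pv_e\ne0$. Let $u$ be an even $1/2$-Hölder function on the unit sphere of its range, with Hölder norm $\|u\|$. Set

$$
F(z)=|Pz|^\beta u(Pz/|Pz|),\qquad\Phi=D_eF/E .
$$

This covers $F=\rho_f^\beta u$ (take $P=P_f$, once $\ell_f$ is controlled) and $F=h$ (take $Pz=k\cdot x$). The function $\Phi$ is even and homogeneous of degree $\gamma-1$, and $\Phi(v_e)=F(v_e)/2$. For unit vectors $z\perp v_e$ define

$$
\tilde RF(z)=\int\Big[\Phi(z+qv_e)-\Phi(v_e)|q|^{\gamma-1}1_{|q|>1}\Big]dq . \tag{B1}
$$

We claim that $\|\tilde RF\|_{\mathcal B_e}\le C\|u\|$.

For $|\beta|<1/8$ and $\zeta,\zeta'$ in a fixed annulus,

$$
|\Phi(\zeta)|\le C\|u\|\,|P\zeta|^{-1/8},\qquad
|\Phi(\zeta)-\Phi(\zeta')|\le C\|u\|\,|\zeta-\zeta'|^{1/2}\big(|P\zeta|^{-5/8}+|P\zeta'|^{-5/8}\big). \tag{B2}
$$

For the second bound, suppose $|P\zeta|\le|P\zeta'|$. If $|P\zeta-P\zeta'|\le|P\zeta|/2$, rescale by $|P\zeta|$ and use the Hölder continuity of $u$. Otherwise $|P\zeta'|\le3|P\zeta-P\zeta'|$, and it suffices to bound the two values of $F$ separately.

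Choose $q_0\ge2$ so that $|P(v_e+z/q)|\ge|Pv_e|/2$ for $|q|>q_0$ and all unit $z$. We split (B1) at $|q|=q_0$.

For $|q|\le q_0$, the point $z+qv_e$ stays in a fixed annulus. Also $|P(z+qv_e)|\ge|Pv_e|\,|q-q_*|$, where $q_*$ minimizes the left side. The singularities in (B2) are therefore integrable, uniformly in $z$.

For $|q|>q_0$, the integrand equals $|q|^{\gamma-1}[\Phi(v_e+z/q)-\Phi(v_e)]$. By (B2) it is bounded by $C\|u\||q|^{\operatorname{Re}\gamma-3/2}$, and its increment between $z$ and $z'$ is bounded by $C\|u\||z-z'|^{1/2}|q|^{\operatorname{Re}\gamma-3/2}$. Both are integrable because $|\gamma|<1/4$.

Evenness of $\tilde RF$ follows from $q\to-q$, and the claim is proved. The constant depends on $P$ only through an upper bound on $\|P\|$ and a lower bound on $|Pv_e|$. For fixed $u$ and $z$, (B1) is holomorphic in $(\varepsilon,\beta)$. Cauchy's formula and the uniform bound then give holomorphy in operator norm.

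For $\operatorname{Re}\gamma<0$ we have $\int\Phi\,dq=-F(v_e)/\gamma+\tilde RF$. Taking $F=1$ and $\beta=0$ gives, on the unit sphere of $v_e^\perp$,

$$
\ell_e=-\varepsilon^{-1}\ln(1+\varepsilon\tilde R1). \tag{B3}
$$

After reducing $\varepsilon_1$, this is a bounded holomorphic function with values in the Banach algebra $\mathcal B_e$. On the same sphere, (5) and (6) hold with

$$
R_eF=e^{-\gamma\ell_e}\tilde RF+F(v_e)\,\frac{1-e^{-\gamma\ell_e}}\gamma ,
$$

which is regular at $\gamma=0$. The right side of (6) is unchanged by dilating $z$ or shifting it along $v_e$, so (5) and (6) hold whenever $P_ez\ne0$. This proves the three statements following (6).

## Appendix C

Here we pass from (10) to the bounds on $S(t)$. The moment $\mathcal M(\beta)=\langle\tau^{\beta/\sigma}\rangle$ is finite for $-1/8<\beta<-1/16$. It is therefore holomorphic for $-1/8<\operatorname{Re}\beta<0$, where it agrees with the continuation given by (7)–(10). Since $\mathcal M(\beta)\to1$ as $\beta\uparrow0$, the singularity at zero is removable.

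We use Landau's theorem: the real point on the abscissa of convergence of the Laplace transform of a positive measure is singular [12]. Applied to the law of $\ln\tau$, it shows that $\mathcal M$ is finite for $0\le\beta<\beta_*$. It also shows that $\mathcal M(\beta_*)=\infty$ if and only if the continuation has a pole at $\beta_*$.

Fix a closed ball $\mathcal K$ of initial configurations whose coordinates are all distinct. As $\varepsilon\to0$ at $\beta=\beta_*$, we have $B\to1$, $y\to\mathbf 1$ and $\rho_e(z_0)^\beta\to1$, uniformly for $x\in\mathcal K$. By (7), (8) and (10), the residue of $\mathcal M$ at $\beta_*$ is

$$
-\frac{\varepsilon^2m^2}{\beta_*}\,(1+o(1))=-m\varepsilon\,(1+o(1)).
$$

Hence there is $\varepsilon_0$ such that $\langle\tau^\alpha\rangle_x=\infty$ for all $x\in\mathcal K$ and $0<\varepsilon<\varepsilon_0$.

From any other allowed $x$, there is a positive probability that $\tau>1$ and $X(1)\in\mathcal K$. Indeed, choose a target configuration in the interior of $\mathcal K$ that shares no coordinate value with $x$. With positive probability, each particle makes one jump to near its target and otherwise barely moves. The Markov property gives $\langle\tau^\alpha\rangle_x=\infty$. Thus $\beta_*$ is a simple pole for every allowed $x$.

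The remaining step is a local Tauberian argument of the kind used in [13]. Let $\nu(d\xi)=e^{\alpha\xi}\,\mathrm{Prob}(\ln\tau\in d\xi)$. For small $\lambda$ with positive real part,

$$
\int e^{-\lambda\xi}\nu(d\xi)=\kappa/\lambda+\varphi(\lambda),
$$

where $\kappa>0$ and $\varphi$ is holomorphic near zero. Choose a Schwartz function $\phi\ge0$ with $\phi(0)>0$ and $\int\phi=1$, whose Fourier transform is supported in a sufficiently small interval around zero. For small $\lambda>0$,

$$
\int\phi(\xi_0-\xi)\,e^{-\lambda\xi}\big[\nu(d\xi)-\kappa1_{\xi>0}\,d\xi\big]=\frac1{2\pi}\int\hat\phi(\omega)\,e^{i\omega\xi_0}\varphi(\lambda+i\omega)\,d\omega .
$$

Let $\lambda\downarrow0$. Then $\int\phi(\xi_0-\xi)\nu(d\xi)$ is bounded in $\xi_0$, and by the Riemann–Lebesgue lemma it tends to $\kappa$ as $\xi_0\to\infty$.

Boundedness implies that the $\nu$-mass of unit intervals is uniformly bounded. For a large fixed $L$, the region $|\xi-\xi_0|>L$ then contributes less than $\kappa/2$. So $\nu([\xi_0-L,\xi_0+L])$ is bounded below for large $\xi_0$. Inserting these two estimates into $S(t)=\int_{\xi>\ln t}e^{-\alpha\xi}\nu(d\xi)$ gives $C_1t^{-\alpha}\le S(t)\le C_2t^{-\alpha}$.

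## Appendix D

Here we derive (12) and (13). Write $\mathrm{fp}\int$ for the limit of $\int_{-L}^L$ after the terms proportional to $\ln L$ and $\ln^2L$ are removed. Define

$$
A_{ge}=\ell_e(v_g)\quad(g\ne e),\qquad A_{gg}=0,\qquad 
I_{gef}=\mathrm{fp}\int\frac{D_e\,\ell_f(v_g+qv_e)}{E(v_g+qv_e)}\,dq\,\Big|_{\varepsilon=0}.
$$

The function $R_e(\rho_f^\beta)$ vanishes at $\beta=0$. By (6), its $\beta$-derivative at $\varepsilon=\beta=0$, evaluated at $v_g$, is $I_{gef}+A_{ge}A_{ef}+\frac12A_{ge}^2$. Expanding (9) therefore gives

$$
H_{gf}=A_{gf}+\frac\beta2A_{gf}^2-\varepsilon\sum_{e\ne g,f}\Big(I_{gef}+A_{ge}A_{ef}+\frac12A_{ge}^2\Big)+O\big((|\varepsilon|+|\beta|)^2\big).
$$

Equation (11) reads $\beta=m\varepsilon+\varepsilon^2\mathbf 1^TH\mathbf 1+\varepsilon^3\mathbf 1^TH^2\mathbf 1+O(\varepsilon^4)$. We insert $\beta=m\varepsilon+O(\varepsilon^2)$ in $H$. The products $A_{ge}A_{ef}$ cancel, and $\sum A_{ge}^2$ appears with coefficient $\frac m2-\frac{m-1}2$. Hence

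$$
\beta_*=m\varepsilon+\varepsilon^2\sum_{g\ne e}A_{ge}(\varepsilon)+\varepsilon^3\Big[\frac12\sum_{g\ne e}A_{ge}(0)^2-\sum_{g\ne e,\ f\ne e}I_{gef}\Big]+O(\varepsilon^4). \tag{D1}
$$

The sums run over ordered pairs and triples, and $f=g$ is allowed.

We first take arbitrary $D_i$. At $\varepsilon=0$, Eq. (B3) gives $\ell_e(z)=-\mathrm{fp}\int D_e\,dq/E(z+qv_e)$. For disjoint edges, $A_{ge}(0)=\ln(D_g/D_e)$, which cancels against $A_{eg}(0)$. For $g=\{i,l\}$ and $e=\{l,j\}$, we have $E=D_i+D_l|q-1|+D_j|q|$. Splitting the integral at $q=0$ and $q=1$ gives

$$
-A_{ge}(0)=\frac12\ln\frac{(D_j+D_l)^2}{(D_i+D_j)(D_i+D_l)}+\frac{D_j+D_l}{2(D_j-D_l)}\ln\frac{D_i+D_j}{D_i+D_l}.
$$

Adding the same expression with $i$ and $j$ exchanged yields (12).

From now on all $D_i$ are equal, and we rescale time so that $D_i=1$. For disjoint edges, $\varepsilon\Pi_e(v_g)=\pi\theta/\sin\pi\theta$. For adjacent edges we use the symmetry $q\to1-q$ and substitute $q=1/t$ for $q>1$:

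$$
\begin{aligned}
\Pi_e(v_g)&=\int_0^1\frac{1+2t^{\varepsilon-1}}{1+t^\sigma+(1-t)^\sigma}\,dt\\
&=\frac1\varepsilon+\frac12-\varepsilon\int_0^1\big[t\ln t+(1-t)\ln(1-t)\big]\Big(\frac14+\frac1{2t}\Big)dt+O(\varepsilon^2)\\
&=\frac1\varepsilon+\frac12+\Big(\frac18+\frac{\pi^2}{12}\Big)\varepsilon+O(\varepsilon^2).
\end{aligned}
$$

Since $A_{ge}=-\varepsilon^{-1}\ln[\varepsilon\Pi_e(v_g)]$, up to $O(\varepsilon^2)$ we have

$$
A_{ge}=-\frac{\pi^2}6\varepsilon\quad\text{(disjoint)},\qquad A_{ge}=-\frac12-\frac{\pi^2}{12}\varepsilon\quad\text{(adjacent)}. \tag{D2}
$$

It remains to find $I_{gef}$. At $\sigma=1$, the identity $|K/2+q|+|K/2-q|=\max(|K|,2|q|)$ gives, for $f=\{i,j\}$,

$$
\ell_f(z)=\ln\frac{E_f}2-\frac{|k_i+k_j|}{E_f},\qquad E_f=|k_i+k_j|+\sum_{l\ne i,j}|k_l| . \tag{D3}
$$

The only non-elementary integral needed below is $\mathrm{fp}\int_0^\infty\frac{\ln t}{1+t}\,dt=-\pi^2/6$. The intervals $(0,1)$ and $(1,\infty)$ each contribute half of it.

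For adjacent $g=12$ and $e=23$, the momenta are $(1,q-1,-q)$ and $E=2\max(1,q,1-q)$. Then

$$
\mathrm{fp}\!\int\frac{dq}E=\frac12,\qquad
\mathrm{fp}\!\int\frac{\ln|q|}E\,dq=-\frac12-\frac{\pi^2}{12},\qquad
\mathrm{fp}\!\int\frac{\ln(E/2)}E\,dq=0,
$$

$$
\int\frac{dq}{E^2}=\frac34,\qquad
\mathrm{fp}\!\int\frac{|q|\,dq}{E^2}=-\frac18 .
$$

The same values hold with $|q|$ replaced by $|q-1|$. Up to relabeling, the possible edges $f$ are as follows.

$$
\begin{array}{c|c|c|c}
f&\ell_f&I_{gef}&\text{ordered triples}\\\hline
12&\ln|q|-\frac12&-\frac34-\frac{\pi^2}{12}&2W\\
13&\ln|q-1|-\frac12&-\frac34-\frac{\pi^2}{12}&6\Delta\\
14&\ln(E/2)-1/E&-\frac34&2U\\
24&\ln(E/2)-|q-1|/E&\frac18&6Y\\
34&\ln(E/2)-|q|/E&\frac18&2U\\
45&\ln(E/2)&0&\text{not needed}
\end{array}
$$

For disjoint $g=12$ and $e=34$, the momenta are $(1,-1,q,-q)$ and $E=2+2|q|$. Let $m_1$ count pairs of disjoint edges, and let $m_2$ count subgraphs made of a wedge and an edge disjoint from it.

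$$
\begin{array}{c|c|c|c}
f&\ell_f&I_{gef}&\text{ordered triples}\\\hline
12&\ln|q|&-\frac{\pi^2}6&2m_1\\
13&\text{see below}&\frac14-\frac{\pi^2}{24}&2U\\
15&\ln(E/2)-1/E&-\frac12&2m_2\\
35&\ln(E/2)-|q|/E&\frac12&2m_2\\
56&\ln(E/2)&0&\text{not needed}
\end{array}
$$

For $f=13$, Eq. (D3) gives

$$
\ell_f=\begin{cases}\ln(1+q)-\frac12,&q>0,\\[2pt] -\frac12(1-|q|),&-1<q<0,\\[2pt] \ln|q|-\dfrac{|q|-1}{2|q|},&q<-1.\end{cases}
$$

The three intervals contribute $0$, $\frac14-\frac12\ln2$ and $\frac12\ln2-\frac{\pi^2}{24}$, respectively.

We insert (D2) and the two tables into (D1). The terms with $m_1$ and $m_2$ cancel, as required by the independence of disconnected sets of particles. What remains is

$$
\beta_*=m\varepsilon-W\varepsilon^2+\Big[\frac74W-\frac34Y+\Big(\frac34+\frac{\pi^2}{12}\Big)(U+6\Delta)\Big]\varepsilon^3+O(\varepsilon^4).
$$

Dividing by $\sigma$ and using $\varepsilon^2/\sigma=\theta^2+\theta^3+O(\theta^4)$ gives (13).
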